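# Optimal power flow is convex on every meshed network below an explicit loading threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider AC networks with one substation, arbitrary topology, arbitrary lossy lines and any number of unbalanced phases. Below an explicit loading threshold, we prove that the true AC loss is a strongly convex function of the power injections and that the semidefinite relaxation of optimal power flow is exact. The threshold does not depend on the size or topology of the network. Injection constraints are arbitrary, and hard voltage limits are allowed under an explicit margin condition.

For single-phase lines with a common X/R ratio, the threshold is 3/16, in an index for which power flow can become unsolvable above 1/4. In this setting we also obtain distributed reactive power controllers that converge to the exact global optimum of the nonlinear problem.

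## 1. Background

Bolognani and Zampieri [1] minimize losses in a microgrid by replacing the nonconvex AC problem with a convex quadratic approximation. They prove convergence only for the approximate model. This leaves a basic question: when is the AC problem itself convex?

AC feasibility is NP-hard in general [2]. Lavaei and Low [3] observed that the semidefinite (SDP) relaxation is nevertheless often exact, and gave a dual certificate that can be checked after solving it. The best guarantees that can be checked in advance are the following.

* **Single-phase trees.** Exactness holds under load over-satisfaction, angle conditions, or the path condition of Gan, Li, Topcu and Low [4]; see the survey [5]. Dai [6] recently combined such conditions region by region.
* **Meshed networks.** The conditions in [5] require direct current, or tunable phase shifters that make the network behave like a tree. There are also results for special topologies, such as weakly cyclic networks whose cycles are triangles [7].
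* **Multiphase networks.** Zhou, Chen and Low [8] require a tree in which buses with a cost or a binding injection constraint are nonadjacent. Fang, Chen and Zhao [9] treat a penalized problem on trees, with a network-dependent penalty.
* **Local results.** Suitable relaxations are exact in a network-dependent neighborhood of the no-load point [10, 11]. For the loss objective, the usual eigenvalue perturbation bound certifies a radius of order $n^{-2}$ on a feeder with $n$ buses.

For *solvability* of the power flow equations, a criterion valid on all networks is known: $\kappa(s)<1/4$, with $\kappa$ defined below [12, 13, 14]. We show that the same index governs *convexity and global optimality*. To my knowledge, this is the first a priori exactness condition for general meshed AC networks that is uniform in size and topology. It needs neither phase shifters nor load over-satisfaction. On single-phase trees it does not subsume [4, 6].

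## 2. Model and results

### The network

The network is a connected graph with a slack bus $0$. Each bus has $k$ phases. A *node* is a bus–phase pair, and $N$ is the set of non-slack nodes. Injections are wye-connected. There are no shunts or off-nominal transformers, and we impose no limits on line flows or on the slack injection.

A line $e=(b,b')$ has a symmetric admittance matrix $Y_e\in\mathbb C^{k\times k}$ with positive definite Hermitian part. Put $c_e=\|Y_e\|_2$ and $\nabla_ef=f_b-f_{b'}\in\mathbb C^k$. The admittance matrix $Y$ and the energy seminorm are defined by
$$a(h,f)=h^*Yf=\sum_e(\nabla_eh)^*Y_e\nabla_ef,\qquad \|f\|^2=\sum_ec_e|\nabla_ef|^2 .$$
Thus $|a(h,f)|\le\|h\|\|f\|$. On the space $H\cong\mathbb C^N$ of vectors vanishing at the slack, $\|\cdot\|$ is a norm. Its dual is $\|\zeta\|_*=\sup_{f\in H\setminus 0}|f^*\zeta|/\|f\|$. Products and quotients of vectors are entrywise, and $j=\sqrt{-1}$.

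Two constants $0<\gamma\le\sigma\le1$ depend only on the types of line used:
$$\gamma=\min_e\frac{\lambda_{\min}(\operatorname{Herm}Y_e)}{c_e},\qquad \sigma=\max_\vartheta\min_e\frac{\lambda_{\min}(\operatorname{Herm}(e^{j\vartheta}Y_e))}{c_e}.$$
For $k=1$ with impedance angles $\theta_e\in[0,\pi/2)$, we have $\gamma=\cos\theta_{\max}$ and $\sigma=\cos\frac{\theta_{\max}-\theta_{\min}}2\ge1/\sqrt2$. We call the network *uniform* if $k=1$ and all $\theta_e$ equal one angle $\theta$. This is the assumption behind the algorithm of [1].

Let $Z=Y_{NN}^{-1}$. The *loading* of $s\in\mathbb C^N$ is
$$\kappa(s)=\max_{v\in N}\sum_{w\in N}|Z_{vw}|\,|s_w| .$$
It bounds the linearized per-unit voltage deviation.

The slack voltages are fixed and have modulus one. We rotate each phase so that they all equal $1$. This conjugates each $Y_e$ by a diagonal unitary matrix. It preserves powers, $c_e$, $\gamma$, $\sigma$ and the symmetric matrix $(|Z_{vw}|)$. We use no other symmetry.

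### Power flow and its relaxation

A voltage vector $U$, equal to $1$ at the slack, has injections and loss
$$S_v=U_v\overline{(YU)_v}\quad(v\in N),\qquad P=\operatorname{Re}U^*YU .$$
Both are linear in $W=UU^*$. A *relaxed point* is a matrix $W\succeq0$ whose slack block is all ones. We extend $S$ and $P$ linearly to relaxed points. This is the standard SDP relaxation.

For $\kappa(s)<1/4$, let $u(s)$ be the high-voltage solution of $S=s$ (see Section 4), and let $J(s)$ be its loss. For $0\le t<1/4$ put $\delta(t)=(1-\sqrt{1-4t})/2$.

### Results

The theorems hold with either row of constants:

| Network | $\tau$ | $\chi$ |
|---|---|---|
| arbitrary | $\gamma\sigma/(12\sqrt k)$ | $1$ |
| uniform | $3/16$ | $1/\gamma$ |

For the line angles of the test feeder in [1], which lie in $[0.47,0.59]$, the first row gives $\tau\approx0.069$.

**Theorem 1 (exactness).** Let $s\in\mathbb C^N$ and $\nu\in\mathbb R^N$ satisfy $\kappa(s)+\chi\kappa(\nu)<\tau$. Then $u(s)u(s)^*$ is the unique minimizer of $P(W)+\sum_v\nu_vW_{vv}$ among relaxed points with $S(W)=s$.

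**Theorem 2 (convexity).** If $\kappa(s),\kappa(s')\le t<\tau$, then
$$\alpha\|s'-s\|_*^2\le J(s')-J(s)-DJ(s)(s'-s)\le\beta\|s'-s\|_*^2 .$$
For the first row, $\alpha=\gamma/56$ and $\beta=17/\sigma^2$. For the second, with $\delta=\delta(t)$,
$$\alpha=\frac{\gamma(1-16t/3)}{((1+2\delta)^2+t)^2},\qquad \beta=\frac{\gamma(1+2\delta)}{(1-2\delta)(1-5t)^2}.$$

Now let $\mathcal S\subset\mathbb C^N$ be a nonempty compact set of allowed injections, and put $\kappa_{\mathcal S}=\max_{\mathcal S}\kappa$. Let $F(P,s)$ be a continuous cost such that $F(P,s)-P$ is nondecreasing in $P\ge0$. After scaling, this covers losses, and also any substation cost with marginal price bounded below by a positive constant, plus arbitrary costs on $s$.

The relaxed optimal power flow problem minimizes $F(P(W),S(W))$ over relaxed points with $S(W)\in\mathcal S$. Call it *exact* if every optimizer has the form $u(s)u(s)^*$. Such a $u(s)$ is globally optimal among all AC power flows satisfying the constraints.

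**Theorem 3 (optimal power flow).** Suppose $\kappa_{\mathcal S}<\tau$.

(a) The relaxation is exact. If $F$ and $\mathcal S$ are convex, then $s\mapsto F(J(s),s)$ is strongly convex on $\mathcal S$.

(b) Let $F$ and $\mathcal S$ be convex, and add voltage limits $\underline V_v^2\le W_{vv}\le\overline V_v^2$. Suppose that for some $\hat s\in\mathcal S$ the numbers $|u_v(\hat s)|^2$ satisfy all these limits with slack at least $\Delta>0$. Put
$$\Gamma=F(J(\hat s),\hat s)-\min_{s\in\mathcal S}F(J(s),s).$$
The relaxation with voltage limits is exact if
$$\kappa_{\mathcal S}+\chi\max_{v,w}|Z_{vw}|\,\frac{\Gamma}{\Delta}<\tau. \tag{1}$$

For loss minimization, $\Gamma\le J(\hat s)$, so (1) can be certified from one power flow.

For uniform networks the loading hypothesis has a direct physical meaning.

**Corollary 4.** Consider a uniform network with bus ratings $\omega_v\ge0$. Suppose it can serve the load $s=-e^{j\theta}\omega$ with all voltage magnitudes at least $0.8$. Then $J$ is strongly convex on $\{s:|s_v|\le\omega_v\}$, and Theorem 3 applies to every nonempty compact subset of this set.

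Section 6 shows that the hypotheses are of the right order. Section 7 gives the distributed controllers.

## 3. Two inequalities independent of network size

The main step is to show that multiplication by a voltage deviation is a small operator in the energy norm. The proofs adapt classical tools from elliptic equations: form bounds for Kato-class potentials and Caccioppoli's inequality. See [15] for multipliers in the continuous setting.

**Lemma 5.** For $\omega\ge0$ and $h\in H$,
$$\sum_v\omega_v|h_v|^2\le\frac{\kappa(\omega)}{\sigma}\|h\|^2 .$$

*Proof.* Call the left side $I$, and let $f=Z(\omega h)\in H$. Then $I=a(h,f)\le\|h\|\|f\|$. By the symmetry of $|Z|$ and $2|h_v||h_w|\le|h_v|^2+|h_w|^2$,
$$\sigma\|f\|^2\le|a(f,f)|\le\sum_{v,w}|Z_{vw}|\,\omega_v\omega_w|h_v||h_w|\le\kappa(\omega)I .$$
Hence $I^2\le\|h\|^2\kappa(\omega)I/\sigma$. ∎

**Lemma 6.** Let $x=Z\iota$ or $x=Z^*\iota$, where $\kappa(\iota)\le r$. Then $\|x\|_\infty\le r$ and
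$$\|xh\|\le Cr\|h\|\qquad(h\in H).$$
Here $C=(2+\sqrt2)\sqrt k/\sigma$ in general, and $C=2$ for uniform networks.

*Proof.* The first claim is immediate. Replacing each $Y_e$ by $Y_e^*$ preserves $c_e$, $\sigma$ and $|Z|$, so we may assume $x=Z\iota$.

Write $\langle f\rangle_e=(f_b+f_{b'})/2$. The product rule $\nabla_e(xh)=\langle x\rangle_e\nabla_eh+\langle h\rangle_e\nabla_ex$ gives
$$\|xh\|\le r\|h\|+T,\qquad T^2=\sum_ec_e\langle g^2\rangle_e|\nabla_ex|^2, \tag{2}$$
where $g_b$ is the Euclidean norm of $h_b\in\mathbb C^k$.

*General case.* Let $G\in H$ equal $g_b$ at every phase of bus $b$. Since $|g_b-g_{b'}|\le|\nabla_eh|$, we have $\|G\|^2\le k\|h\|^2$. Lemma 5 gives
$$|a(G^2x,x)|=\Big|\sum_{v\in N}G_v^2\bar x_v\iota_v\Big|\le\frac{kr^2}{\sigma}\|h\|^2 .$$
On the other hand, by the product rule,
$$a(G^2x,x)=\sum_e\langle g^2\rangle_e(\nabla_ex)^*Y_e\nabla_ex+\sum_e(g_b^2-g_{b'}^2)\,\langle x\rangle_e^*Y_e\nabla_ex .$$
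The first sum has modulus at least $\sigma T^2$. In the second, $|g_b^2-g_{b'}^2|\le2\langle g^2\rangle_e^{1/2}|\nabla_eh|$ and $|\langle x\rangle_e|\le\sqrt k\,r$. By Cauchy–Schwarz,
$$\sigma T^2\le\frac{kr^2}{\sigma}\|h\|^2+2\sqrt k\,r\|h\|\,T .$$
So $T\le(1+\sqrt2)\sqrt k\,r\|h\|/\sigma$, and (2) gives the claim.

*Uniform case.* Here $Y=e^{-j\theta}L$, where $L$ is the real Laplacian with weights $c_e$. Also $\sigma=1$, and $X=L_{NN}^{-1}=|Z|$ is entrywise nonnegative. Every complex vector $f$ satisfies
$$(L|f|^2)_v=2\operatorname{Re}\big(\bar f_v(Lf)_v\big)-\sum_{e\ni v}c_e|\nabla_ef|^2. \tag{3}$$
Put $\omega_v=\frac12\sum_{e\ni v}c_e|\nabla_ex|^2$ for $v\in N$. Taking $f=x$ in (3) and applying $X$ gives, entrywise,
$$X\omega\le X(|x||\iota|)-\tfrac12|x|^2\le r^2 .$$
Thus $\kappa(\omega)\le r^2$. Lemma 5 gives $T^2=\sum_v\omega_v|h_v|^2\le r^2\|h\|^2$, and (2) gives the claim. ∎

## 4. Proof of Theorem 1

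For the second row of constants we first normalize $\theta$ to $0$. Replacing $Y$ by $L$ multiplies $S$ by $e^{-j\theta}$ and divides $P$ by $\gamma$. It therefore replaces $\nu$ by $\nu/\gamma$, which accounts for $\chi$. In both cases we may now assume
$$\ell:=\kappa(s)+\kappa(\nu)<\tau .$$

### Step 1: the voltage

This step is the known fixed-point argument [12, 13, 14]. Let $\delta=\delta(\kappa(s))$, so that $\kappa(s)=\delta(1-\delta)$. The map
$$x\mapsto Z\big(\bar s/(1+\bar x)\big)$$
is a contraction of the ball $\|x\|_\infty\le1/2$, with constant $4\kappa(s)<1$. It also preserves the ball of radius $\delta$.

Its fixed point defines $u=u(s)=1+x$. By the implicit function theorem, $u$ depends smoothly on $s$ and on the slack voltage. The current $i=\bar s/\bar u$ satisfies
$$x=Zi,\qquad\kappa(i)\le\delta. \tag{4}$$

### Step 2: the prices

Define $\psi\in H$, $\varphi=1+\psi$ and $\lambda=\bar\varphi/\bar u$ by the adjoint equation
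$$\psi=-Z^*(\lambda i+2\nu u). \tag{5}$$
The right side is a real-affine function of $\psi$ with sup-norm Lipschitz constant at most $\rho=\delta/(1-\delta)<1$. So (5) has a unique solution.

The number $r=\kappa(\lambda i+2\nu u)$ bounds $\|\psi\|_\infty$. It therefore satisfies $r\le\rho(1+r)+2(1+\delta)\kappa(\nu)$, which gives
$$\kappa(\lambda i+2\nu u)\le\eta:=\frac{\delta+2\kappa(\nu)}{1-2\delta}. \tag{6}$$

### Step 3: an exact identity

Since $\lambda=1$ at the slack,
$$P(U)+\operatorname{Re}\sum_{N}(\lambda_v-1)\overline{S_v(U)}+\sum_N\nu_v|U_v|^2=\operatorname{Re}a(\bar\lambda U,U)+\sum_N\nu_v|U_v|^2 .$$
Substitute $U=u+f$ with $f\in H$. The part linear in $f$ is
$$\operatorname{Re}f^*(\lambda i+Y^*\varphi+2\nu u),$$
which vanishes by (5), because $Y^*1=0$.

Write $f=uh$. For every voltage vector $U=u(1+h)$ we obtain
$$P(U)+\sum_N\nu_v|U_v|^2=J(s)+\sum_N\nu_v|u_v|^2+\operatorname{Re}\sum_N(1-\lambda_v)\overline{(S_v(U)-s_v)}+Q(h), \tag{7}$$
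where
$$Q(h)=\operatorname{Re}a(\varphi h,uh)+\sum_N\nu_v|u_v|^2|h_v|^2 .$$
No smallness of $h$ is assumed. By Lemma 5, the last sum has modulus at most $(1+\delta)^2\kappa(\nu)\|h\|^2/\sigma$.

### Step 4: positivity of $Q$ for arbitrary networks

Expand $a(h+\psi h,\,h+xh)$ and apply Lemma 6 with (4) and (6):
$$Q(h)\ge\Big[\gamma-C(\delta+\eta)-C^2\delta\eta-\frac{(1+\delta)^2\kappa(\nu)}\sigma\Big]\|h\|^2 .$$
Since $\ell<\tau\le1/12$, we have $\delta<0.1$ and
$$\delta+\eta=\frac{2\ell}{\sqrt{1-4\kappa(s)}}\le\sqrt6\,\tau .$$
The three subtracted terms are therefore bounded as follows:
$$C(\delta+\eta)\le\frac{(2+\sqrt2)\sqrt6}{12}\gamma<0.7\gamma,\qquad C^2\delta\eta\le(0.35\gamma)^2\le0.1225\gamma,\qquad \frac{(1+\delta)^2\kappa(\nu)}{\sigma}\le0.101\gamma .$$
Hence
$$Q(h)\ge\tfrac{\gamma}{14}\|h\|^2. \tag{8}$$

### Step 5: positivity of $Q$ for uniform networks

Now $a$ is the inner product of $\|\cdot\|$. With $x_\pm=(\psi\pm x)/2$,
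$$\operatorname{Re}a(\varphi h,uh)=\|h+x_+h\|^2-\|x_-h\|^2 .$$
On $N$, equations (4) and (5) give
$$Lx_+=-\frac{\bar x_-}{\bar u}\,i-\nu u,\qquad Lx_-=-\frac{1+\bar x_+}{\bar u}\,i-\nu u .$$
So $A=\kappa(Lx_+)$ and $B=\kappa(Lx_-)$ satisfy
$$A\le\rho B+\frac{\kappa(\nu)}{1-\delta},\qquad B\le\rho(1+A)+\frac{\kappa(\nu)}{1-\delta}.$$
The corresponding equalities are solved by $((\eta-\delta)/2,\,(\eta+\delta)/2)$. As $\rho<1$, it follows that $2A\le\eta-\delta$ and $2B\le\eta+\delta$.

Since $\kappa(s)<3/16$, we have $\delta<1/4$ and hence $4\delta\le16\kappa(s)/3$. Thus
$$1-4\delta-5\kappa(\nu)\ge1-16\ell/3>0,$$
and in particular $\eta<1/2$. Lemma 6 with $C=2$ now gives, for $h\neq0$,
$$\begin{aligned}
\frac{Q(h)}{\|h\|^2}&\ge(1-\eta+\delta)^2-(\eta+\delta)^2-(1+\delta)^2\kappa(\nu)\\
&=\frac{1+2\delta}{1-2\delta}\big(1-4\delta-4\kappa(\nu)\big)-(1+\delta)^2\kappa(\nu)\\
&\ge(1+\delta)^2\big(1-4\delta-5\kappa(\nu)\big)\ \ge\ 1-\frac{16\ell}3 .
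\end{aligned}\tag{9}$$

### Step 6: relaxed points

Every relaxed point $W$ is a finite average of matrices $UU^*$ with $U=1$ at the slack. To see this, let $w$ be a slack column of $W$. The Schur complement $W-ww^*$ is positive semidefinite and vanishes on the slack block. So it equals $\sum_{r=1}^Rf_rf_r^*$ with $f_r\in H$. Take the $2R$ vectors $U=w\pm\sqrt R\,f_r$.

Average (7) over these vectors. If $S(W)=s$, then
$$P(W)+\sum_v\nu_vW_{vv}=J(s)+\sum_v\nu_v|u_v|^2+\operatorname{avg}Q(h).$$
By (8) or (9), the last term is nonnegative. It vanishes only if every $h$ is zero, in which case $W=uu^*$. ∎

## 5. Proofs of Theorems 2 and 3 and Corollary 4

**Proof of Theorem 2.** Keep the normalization of Section 4. Take $\nu=0$, $u'=u(s')$ and $h=u'/u-1$. Since $h=O(|s'-s|)$, identity (7) shows that
$$DJ(s)\zeta=\operatorname{Re}\sum_v(1-\lambda_v)\bar\zeta_v,\qquad J(s')-J(s)-DJ(s)(s'-s)=Q(h). \tag{10}$$
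Let $\delta=\delta(t)$ and $\eta=\delta/(1-2\delta)$. Lemma 6 gives $Q(h)\le(1+C\delta)(1+C\eta)\|h\|^2$. A lower bound is given by (8) or (9).

It remains to compare $\|h\|$ with $\|s'-s\|_*$. On $N$ we have $\overline{s'-s}=\overline{u'}\,Y(uh)+\bar s\,\bar h$. So for $f\in H$,
$$f^*\,\overline{(s'-s)}=a(u'f,uh)+\sum_v\bar f_v\bar h_v\bar s_v .$$
By Cauchy–Schwarz and Lemma 5, the last sum has modulus at most $(t/\sigma)\|f\|\|h\|$. By Lemma 6, multiplication by $u$ or $u'$ changes norms by a factor in $[1-C\delta,1+C\delta]$.

Take the supremum over $f$ for an upper bound. For a lower bound, take $f=uh/u'$, for which $|a(u'f,uh)|\ge\sigma\|u'f\|\|uh\|$. Since $\|\cdot\|_*$ is invariant under conjugation,
$$\Big[\sigma(1-C\delta)^2-\frac t\sigma\Big]\|h\|\le\|s'-s\|_*\le\Big[(1+C\delta)^2+\frac t\sigma\Big]\|h\| .$$

For the first row, $C\delta\le0.35$ and $t/\sigma\le\sigma/12$. The two brackets are thus at least $\sigma/3$ and at most $2$. Also $(1+C\delta)(1+C\eta)\le1.35^2$. This gives the stated $\alpha$ and $\beta$.

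For the second row, the brackets equal $1-5t>0$ and $(1+2\delta)^2+t$, and $1+2\eta=1/(1-2\delta)$. Undoing the normalization multiplies $J$ by $\gamma$. ∎

**Proof of Theorem 3.** Optimizers exist, because $F(P,s)\ge F(0,s)+P$ and relaxed points of bounded loss form a compact set.

(a) By Theorem 1 with $\nu=0$, replacing a feasible $W$ by $u(S(W))u(S(W))^*$ strictly lowers the cost unless the two are equal. This proves exactness.

If $F$ is convex, then $\tilde F=F-P$ is convex and nondecreasing in $P$. So $F(J(s),s)=J(s)+\tilde F(J(s),s)$ is strongly convex by Theorem 2.

(b) Let $W$ be optimal, with cost $F^\star$. By Slater's theorem, the upper and lower voltage limits have multipliers $\mu^\pm\ge0$. The matrix $W$ minimizes the resulting Lagrangian over all relaxed points with injections in $\mathcal S$, and the minimum is $F^\star$.

Evaluate the Lagrangian at $u(\hat s)u(\hat s)^*$ and use (a):
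$$\min_{\mathcal S}F(J(s),s)\le F^\star\le F(J(\hat s),\hat s)-\Delta\sum_v(\mu_v^++\mu_v^-).$$
So $\nu=\mu^+-\mu^-$ satisfies $\|\nu\|_1\le\Gamma/\Delta$. By (1), Theorem 1 applies to $s=S(W)$ and $\nu$.

Put $u=u(s)$. Since $P(W)\ge J(s)$, we have $P(W)-J(s)\le F(P(W),s)-F(J(s),s)$. Comparing the Lagrangian at $W$ and at $uu^*$ then gives
$$P(W)-J(s)+\sum_v\nu_v\big(W_{vv}-|u_v|^2\big)\le0 .$$
Theorem 1 forces $W=uu^*$. ∎

**Proof of Corollary 4.** If $U$ serves $s=-e^{j\theta}\omega$, then $\bar U_v(LU)_v=-\omega_v$ on $N$. By (3), $L|U|^2\le-2\omega$ on $N$. Hence $|U|^2\le1-2X\omega$, and so
$$\kappa(\omega)\le\tfrac12\big(1-\min_v|U_v|^2\big). \tag{11}$$
If $\min_v|U_v|\ge0.8$, then $\kappa(\omega)\le0.18<3/16$. Apply Theorems 2 and 3. ∎

## 6. Sharpness

**The constant $3/16$.** A single unit resistor cannot serve a real load above $1/4$. So no universal threshold can exceed $1/4$. Moreover, by (11), in *every* uniform network the set $\{|s_v|\le\omega_v\}$ contains an unsolvable load once $\kappa(\omega)>1/2$. As a condition on ratings, ours is within a factor $8/3$ of optimal for each uniform network and each rating profile.

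**The factor $\gamma$ is necessary.** Take the path $0$–$1$–$2$ with admittances $1$ and $e^{-j\theta}$, so that $\gamma=\cos\theta$. Let $s=(jq,0)$ with $0<q<1/4$, so that $\kappa(s)=q$.

Then $u_1=u_2=1+x$ with $\operatorname{Im}x=-q$. Equation (5) with $\nu=0$ gives
$$\lambda_1=\lambda_2=\frac{1-2jq}{1+2\operatorname{Re}x}.$$
For $U_\pm=u\pm\varepsilon e_2$,
$$Q=\varepsilon^2\operatorname{Re}(\lambda_2e^{-j\theta})=\varepsilon^2\,\frac{\cos\theta-2q\sin\theta}{1+2\operatorname{Re}x}.$$
This is negative when $q>\frac12\cot\theta$. By (10), $J$ is then not convex near $s$.

The average $W$ of the two matrices $U_\pm U_\pm^*$ has $S(W)=s+O(\varepsilon^2)$. By (7),
$$P(W)=J(S(W))+Q+O(\varepsilon^4)<J(S(W))$$
for small $\varepsilon$. So for $\gamma<1/\sqrt5$, Theorems 1 and 2 both fail above $\gamma/(2\sqrt{1-\gamma^2})$. For single-phase resistive–inductive lines our threshold exceeds $\gamma/17$. The optimal threshold for this class is therefore $\Theta(\gamma)$.

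**The margin term in (1) is necessary.** It is known that upper voltage limits can destroy exactness [5]. Here is a quantitative example. Take one unit resistor, real injections $p\in[-\varepsilon,\varepsilon]$, the cost $F=P-3p$, and limits $1/4\le W_{11}\le1$.

For small $\varepsilon$, every feasible power flow has $p\le0$ and hence $F\ge0$. The relaxed point with $W_{11}=1$ and $W_{01}=1-\varepsilon$ has $F=-\varepsilon$. With $\hat s=-\varepsilon$, the loading tends to $0$ and the left side of (1) tends to $3$ as $\varepsilon\to0$.

## 7. Distributed control that reaches the exact AC optimum

We return to the setting of [1], with a uniform network and constant-power loads. There are $m\ge2$ compensators, one of which is the slack. The vector $q\in\mathbb R^{m-1}$ collects the reactive injections of the others. All remaining injections are fixed. Write $s(q)$, $J(q)$ and $g=\nabla J(q)$. Fix $0<t<3/16$, with $\alpha,\beta$ from the uniform case of Theorem 2.

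Let $M$ be the principal submatrix of $X$ on the non-slack compensators. Its inverse is a Schur complement of $L_{NN}$, namely the grounded Laplacian of the Kron-reduced network [16]:
$$M^{-1}=\sum_{\{v,w\}}K_{vw}\,d_{vw}d_{vw}^T,\qquad K_{vw}\ge0,\quad d_{vw}=e_v-e_w,\quad e_0=0 .$$
Put $R_{vw}=d_{vw}^TMd_{vw}$. Taking the trace of $M^{-1}M$ gives Foster's identity $\sum K_{vw}R_{vw}=m-1$.

**Theorem 7.**

(a) *The exact gradient is locally measurable.* Let $\dot u_v$ be the derivative of $u_v$ with respect to the substation voltage magnitude, at fixed injections. Then
$$g_v=\cos\theta\;\operatorname{Im}\big[e^{-j\theta}(\dot u_v/u_v-1)\big].$$

(b) *Capacity limits.* Let $\mathcal Q$ be a box on which $\kappa(s(q))\le t$, and let $\Pi$ be coordinatewise clipping to $\mathcal Q$. From any point of $\mathcal Q$, the iteration
$$q\leftarrow\Pi\Big(q-\frac{g}{2\beta\lambda_{\max}(M)}\Big)$$
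converges geometrically. Its limit minimizes the loss among all AC power flows with $q\in\mathcal Q$.

(c) *Gossip.* Suppose $\kappa(s(q^0))<t$, and $J(q^0)<J(q)$ whenever $\kappa(s(q))=t$. At each step, independently choose a pair $\{v,w\}$ with probability $K_{vw}R_{vw}/(m-1)$, and set
$$q\leftarrow q-\frac{g^Td_{vw}}{2\beta R_{vw}}\,d_{vw}.$$
Let $J^\star$ be the least loss among all AC power flows with $q$ unrestricted. Then
$$\mathbb E\,J(q^n)-J^\star\le\Big(1-\frac{\alpha/\beta}{m-1}\Big)^n\big(J(q^0)-J^\star\big),\qquad \alpha/\beta=1-O(t).$$

*Proof.* (a) Normalize $\theta$ to $0$ and differentiate $Lu=\bar s/\bar u$. This gives $L\dot u=-i\,\overline{\dot u}/\bar u$ on $N$, with $\dot u_0=1$. So $\dot u-1$ solves (5) with $\nu=0$, and by uniqueness $\bar\lambda=\dot u/u$. Now apply (10) with $\zeta=je^{-j\theta}e_v$ and multiply by $\gamma=\cos\theta$.

(b) We have $\|s(q')-s(q)\|_*^2=(q'-q)^TM(q'-q)$. Theorem 2 therefore gives $2\alpha M\preceq\nabla^2J\preceq2\beta M$. The iteration is a Euclidean contraction of $\mathcal Q$ with constant $1-\alpha\lambda_{\min}(M)/(\beta\lambda_{\max}(M))$. Its fixed point minimizes $J$ on $\mathcal Q$. Theorem 1 makes it optimal among all power flows.

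(c) Follow the segment of one step. As long as $\kappa\le t$, the upper bound of Theorem 2 shows that $J$ does not exceed its value at the start of the step. By induction and the hypothesis on $q^0$, no segment reaches $\kappa=t$.

The same bound shows that the full step lowers $J$ by at least $(g^Td_{vw})^2/(4\beta R_{vw})$. The expected decrease is therefore at least
$$\frac{\sum K_{vw}(g^Td_{vw})^2}{4\beta(m-1)}=\frac{g^TM^{-1}g}{4\beta(m-1)} .$$
Let $q^\star$ minimize $J$ on $\{\kappa(s(q))\le t\}$. The lower bound of Theorem 2 gives
$$g^TM^{-1}g\ge4\alpha\big(J(q)-J(q^\star)\big).$$
This proves the stated rate, with $J(q^\star)$ in place of $J^\star$.

Finally, the hypothesis on $q^0$ makes $q^\star$ interior, so $\nabla J(q^\star)=0$. In (7) at $s(q^\star)$, the linear term then vanishes for every power flow that differs only in the compensators' reactive injections. Since $Q\ge0$, we get $J(q^\star)=J^\star$. ∎

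Part (a) uses one measurement beyond those in [1]: each compensator observes its own voltage response to a probe at the substation. We treat this derivative as measured exactly.

For a fixed network and fixed $t$, the hypothesis of (c) holds whenever the nominal voltage is large enough, which is the regime of [1]. Indeed, the per-unit vector $s(q^0)$ then tends to $0$, while $J$ has a positive minimum on $\{\kappa=t\}$.

As $t\to0$, the rate in (c) tends to $1-1/(m-1)$. In [1], this is shown to be the best possible value of their rate bound for pairwise updates, and it is attained only on radial networks in the linearized model. Theorem 7 approaches it on every uniform network, for the nonlinear closed loop, with convergence to the true global optimum. The Kron-reduced communication graph may be dense. An earlier feedback scheme with conditions for global AC optimality, due to Gan and Low [17], is restricted to trees.
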